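\documentclass[11pt]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\lambda}

\begin{document}

\title[$A_1$ conjecture]{An elementary counterexample to the $A_1$ conjecture: the sharp blow-up for the martingale and Hilbert transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We write down a weight $w$ and a test function, both step functions, which show that the weak type $(1,1)$ norms of the martingale transform and of the Hilbert transform can be as large as $c\,[w]_{A_1}\log [w]_{A_1}$. The proof consists of direct computations and Chebyshev's inequality.
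\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Reguera \cite{R} and Reguera--Thiele \cite{RT} showed that Haar multipliers and the Hilbert transform, respectively, need not act from $L^1(Mw)$ to $L^{1,\infty}(w)$, where $M$ is the Hardy--Littlewood maximal operator. This left open the $A_1$ conjecture, which asks for a bound on the norm $L^1(w)\to L^{1,\infty}(w)$ that is linear in $[w]_{A_1}:=\|Mw/w\|_\infty$.

Nazarov, Reznikov, Vasyunin and Volberg \cite{NRVV1} refuted this conjecture. Using a Bellman function and remodeling, they obtained for both operators the lower bound $c\,[w]_{A_1}\log^p[w]_{A_1}$ with any $p<1/5$; see \cite{NRVV2} for the exponent $1/3$. The exponent $1$, which is best possible by \cite{LOP}, is due to Lerner, Nazarov and Ombrosi \cite{LNO} for the Hilbert transform. Ivanisvili and Volberg \cite{IV} carried their argument over to martingale transforms. These two sharp proofs are indirect. They build an auxiliary $A_2$ weight, bound $M$ on a weighted $L^2$ space through a testing theorem, and return to $A_1$ by duality and Rubio de Francia extrapolation.

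Here we prove the sharp bound directly, with none of these tools and with one example for both operators. For each $Q\ge 2^{16}$ we exhibit a weight $w$ with $Q/640\le [w]_{A_1}\le Q$, a nonzero function $f$ with values $0,\pm1$, and a number $\la>0$ such that
\begin{equation}
\label{main}
\la\, w\{x\in[0,1): Uf(x)>\la\}\ \ge\ \frac{Q\log Q}{2000}\int |f|\,w\,dx\,.
\end{equation}
The operator $U$ is either the Hilbert transform or the martingale transform whose signs alternate from one scale to the next. In particular, this contains the main theorem of \cite{NRVV1}.

The example is a Cantor construction with $n\asymp Q$ generations. Each generation adds about $1/n$ to $\int|f|w$, while the last Cantor set has $w$-measure $n$. At a random point of this set $Uf$ is bounded below, up to a bounded error, by a sum of $n$ independent terms, each with mean about $(\log n)/n$ and variance less than $1/n$. So $Uf\gtrsim\log n$ on most of the set.

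Several ingredients come from earlier work. The geometry, in which a short interval is placed next to a long block of intervals of the next generation, is adapted from \cite{RT}. A weight growing geometrically over about $Q$ generations appears in \cite{LNO}, and the use of every second scale appears in \cite{IV}. Our second moment computation is the classical one for the St.~Petersburg game \cite[Section X.4]{F}. Os\k{e}kowski \cite{O} used independent variables of this kind, on the last set of an iterated construction, to get the sharp weak type $A_2$ lower bound for the dyadic square function. Independent indices and Chebyshev's inequality also occur in the endpoint lower bounds of the preprint \cite{Sz} on the spherical Szeg\H{o} projection and related operators, where the weight is built with the Coifman--Rochberg theorem. We have seen only excerpts of \cite{Sz} and claim no priority over it. Our contribution is the particular pair $(w,f)$, for which every estimate can be checked by hand in a few lines.

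The paper goes as follows. Section \ref{unweighted} treats one unweighted building block. In Section \ref{weighted} we iterate the block and prove \eqref{main} for the martingale transform. In Section \ref{hilbert} we check that the same $w$ and $f$ serve the Hilbert transform. No result from the references is used in the proofs.

\section{Unweighted estimate. One building block}
\label{unweighted}

Let $D$ be the family of dyadic subintervals of $[0,1)$, and let $h_J$, $J\in D$, be the Haar functions normalized in $L^2$. Our operators are
$$
T\varphi:=\sum_{J\in D}(-1)^{\log_2|J|}(\varphi,h_J)h_J\,,\qquad
H\varphi(x):=\mathrm{p.v.}\int_\R\frac{\varphi(y)}{x-y}\,dy\,.
$$
They will be applied only to step functions, and we disregard the finitely many jump points.

Fix a positive integer $k$ and put
$$
N:=4^k,\qquad n:=1+4+\dots+4^{k-1},\qquad\text{so that}\quad N/4\le n<N/3\,.
$$
The building block lives on the model interval $P:=[-N,3N)$. It consists of a set and a function:
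$$
S:=\bigcup_{i=0}^{k-1}[4^i,2\cdot4^i)\,,\qquad g:=\one_{[0,1)}-\one_{[N,N+1)}\,.
$$
The set $S$ is made of $n$ unit intervals with integer end-points. It lies in $[0,N)$, the second quarter of $P$, and $g=0$ on $S$. Define $X$ on $S$ by
$$
X(t):=\frac1{2\cdot4^i}\,,\qquad t\in[4^i,2\cdot4^i)\,.
$$
Then
\begin{equation}
\label{moments}
\int_S X\,dt=\frac k2\,,\qquad \int_S X^2\,dt=\frac14\sum_{i=0}^{k-1}4^{-i}<\frac13\,.
\end{equation}
For $I\in D$, let $\tau_I$ be the increasing affine map of $\R$ that takes $I$ onto $P$, and let $g_I:=g\circ\tau_I$.

\subsection{The main inequality}

\begin{lm}
\label{blockT}
Let $I\in D$, and let $|I|$ be a power of $4$. Then $Tg_I=0$ outside $I$, and $Tg_I(x)\ge X(t)$ whenever $t:=\tau_I(x)\in S$.
\end{lm}

\begin{proof}
The function $g_I$ vanishes outside $I$ and has mean zero, so only the intervals $J\subseteq I$ contribute to $Tg_I$. This gives the first claim.

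Move these intervals to $P$ by $\tau_I$. Since $|P|/|I|$ is a power of $4$, an interval of length $2^l$ in $P$ carries the sign $(-1)^l$. If $J\ni t$, the Haar term of $g$ at $t$ is
$$
(g,h_J)h_J(t)=\frac1{|J|}\Big(\int_{J'}g-\int_{J\setminus J'}g\Big)\,,
$$
where $J'$ is the half of $J$ containing $t$. The two largest intervals, $P$ and $[-N,N)$, both give $\frac1{2N}$ and carry opposite signs, so they cancel. Write $t\in[2^{m-1},2^m)$. Then $m$ is odd and $X(t)=2^{-m}$. The intervals $[0,2^l)$ with $m<l\le 2k$ give $2^{-l}$, the interval $[0,2^m)$ gives $-2^{-m}$, and $g$ vanishes on all smaller intervals containing $t$. Inserting the signs, we get
$$
Tg_I(x)=2^{-m}+\big(2^{-m-1}-2^{-m-2}+\dots+2^{-2k}\big)\ge 2^{-m}=X(t)\,,
$$
as required.
\end{proof}

\section{Weighted estimate. The martingale transform}
\label{weighted}

Given $Q\ge2^{16}$, take the largest $k$ for which $128n\le Q$. Then $k\ge5$ and $Q<128(4n+1)\le 640n\le 4^{2k}$. Hence $\log Q<3k$, and
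\begin{equation}
\label{choice}
\frac{Q}{640}\le n\le\frac Q{128}\,,\qquad kn\ge\frac{Q\log Q}{2000}\,.
\end{equation}

\subsection{The weight and the test function}

Start with $\K_0:=\{[0,1)\}$. To obtain $\K_{j+1}$, replace each $I\in\K_j$ by the preimages under $\tau_I$ of the $n$ unit intervals of $S$. Thus $\K_j$ consists of $n^j$ disjoint dyadic intervals of length $(4N)^{-j}$. Let $K_j$ be their union, and put $r:=4N/n$, so that $1<r\le16$. Each step keeps the fraction $1/r$ of every interval. Therefore
\begin{equation}
\label{density}
|I\cap K_m|=r^{j-m}|I|\qquad\text{for } I\in\K_j,\ m\ge j\,,
\end{equation}
and in particular $|K_m|=r^{-m}$. We stop after $n$ steps and define
\begin{equation}
\label{example}
w:=\begin{cases}
1&\text{on }\R\setminus[0,1),\\
r^j&\text{on }K_j\setminus K_{j+1},\quad 0\le j<n,\\
n\,r^n&\text{on }K_n,
\end{cases}
\qquad\qquad
f:=\sum_{j=0}^{n-1}\sum_{I\in\K_j}g_I\,.
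\end{equation}

For $I\in\K_j$, the set $\{g_I\ne0\}$ has measure $|I|/(2N)$ and lies in $I\setminus K_{j+1}$. These sets are pairwise disjoint. So $f$ takes only the values $0,\pm1$, and
\begin{equation}
\label{norms}
\int|f|\,w\,dx=\sum_{j=0}^{n-1}r^j\,\frac{|K_j|}{2N}=\frac n{2N}<\frac16\,,\qquad w(K_n)=n\,.
\end{equation}

\subsection{The $A_1$ norm}

Along with $[w]_{A_1}$ we consider the dyadic characteristic
$$
[w]_{A_1}^{dyadic}:=\sup_{J\in D}\frac{w(J)}{|J|\inf_Jw}\,.
$$

\begin{lm}
\label{A1}
We have $n\le[w]_{A_1}^{dyadic}\le[w]_{A_1}\le128\,n$.
\end{lm}

\begin{proof}
For the first inequality take $J=[0,1)$. The second one is clear. For the third, fix a point $x$ and an arbitrary interval $J\ni x$. We must show that $w(J)\le128\,n\,w(x)|J|$. This is trivial if $x\in K_n$, where $w$ attains its maximum. Otherwise there is $j$ with $0\le j<n$ such that $w(x)=r^j$ and $x\notin K_{j+1}$. We claim that
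\begin{equation}
\label{onelevel}
r^m|J\cap K_m|\le 4r^{j+1}|J|\,,\qquad 1\le m\le n\,.
\end{equation}
This is obvious for $m\le j+1$. Let $m\ge j+2$, and let $I\in\K_{j+1}$ meet $J\cap K_m$. Then $J$ contains a point of the second quarter of $I$ as well as the point $x\notin I$. Hence $|I|\le4|J\cap I|$, and \eqref{density} gives
$$
r^m|I\cap K_m|=r^{j+1}|I|\le4r^{j+1}|J\cap I|\,.
$$
Summing over all such $I$ proves \eqref{onelevel}. Finally,
$$
w\le 1+\sum_{m=1}^{n-1}r^m\one_{K_m}+n\,r^n\one_{K_n}\,,
$$
so \eqref{onelevel} yields $w(J)\le 2n\cdot4r^{j+1}|J|\le128\,n\,w(x)|J|$.
\end{proof}

\subsection{Independent digits}

For $x\in K_n$ and $0\le j<n$, let $I_j$ be the interval of $\K_j$ containing $x$, and let $t_j:=\tau_{I_j}(x)$. Then $t_j\in S$, and we put
$$
Y(x):=\sum_{j=0}^{n-1}X(t_j)\,.
$$

\begin{lm}
\label{cheb}
Let $\la:=k/4$ and $E:=\{x\in K_n: Y(x)>\la+\frac16\}$. Then
$$
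\la\,w(E)\ge\frac{Q\log Q}{2000}\int|f|\,w\,dx\,.
$$
\end{lm}

\begin{proof}
Give $K_n$ the normalized Lebesgue measure. The $n^n$ intervals of $\K_n$ have equal length, and they correspond bijectively to the strings of integer parts
$$
(\lfloor t_0\rfloor,\dots,\lfloor t_{n-1}\rfloor)\in(S\cap\Z)^n.
$$
So these integer parts are independent, and each is uniformly distributed over the $n$ points of $S\cap\Z$. Since $X(t)=X(\lfloor t\rfloor)$, we get from \eqref{moments}
$$
\E Y=n\cdot\frac1n\int_SX\,dt=\frac k2\,,\qquad \operatorname{Var}Y\le n\cdot\frac1n\int_SX^2\,dt<\frac13\,.
$$
By Chebyshev's inequality, $Y>\frac k2-1$ with probability at least $\frac23$. As $k\ge5$, we have $\frac k2-1\ge\la+\frac16$, so $|E|\ge\frac23|K_n|$. The weight is constant on $K_n$, and therefore
$$
\la\,w(E)\ge\frac k4\cdot\frac{2n}3=\frac{kn}6\ge kn\int|f|\,w\,dx
$$
by \eqref{norms}. It remains to use \eqref{choice}.
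\end{proof}

For $x\in K_n$, Lemma \ref{blockT} gives
$$
Tf(x)=\sum_{j=0}^{n-1}Tg_{I_j}(x)\ge Y(x)\,.
$$
Thus $Tf>\la$ on $E$. Together with Lemmas \ref{A1} and \ref{cheb} and with \eqref{choice}, this proves the first half of the result.

\begin{thm}
\label{thmT}
Let $Q\ge2^{16}$, let $w,f$ be given by \eqref{example}, and let $\la=k/4$. Then
$$
Q/640\le[w]_{A_1}^{dyadic}\le[w]_{A_1}\le Q\,,
$$
and \eqref{main} holds for $U=T$. In particular,
$$
\|T\|_{L^1(w)\to L^{1,\infty}(w)}\ge\frac1{2000}\,[w]_{A_1}\log[w]_{A_1}\,.
$$
\end{thm}

\section{The Hilbert transform. The tails of the building block}
\label{hilbert}

Unlike $Tg_I$, the function $Hg_I$ does not vanish outside $I$. But $g$ has mean zero, and this makes the tails small enough to be summed in absolute value.

\begin{lm}
\label{blockH}
For $t\in S$ we have
$$
Hg(t)\ge X(t)\qquad\text{and}\qquad\sum_{p\in\Z\setminus\{0\}}|Hg(t+4Np)|\le\frac1{2N}\,.
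$$
\end{lm}

\begin{proof}
For $s$ outside the support of $g$,
$$
Hg(s)=\int_0^1\Big(\frac1{s-y}+\frac1{N-s+y}\Big)\,dy=\int_0^1\frac{N\,dy}{(s-y)(N-s+y)}\,.
$$
If $t\in S$ and $0<y<1$, then both $t-y$ and $N-t+y$ belong to $(0,N)$. So the first formula gives $Hg(t)\ge1/t\ge X(t)$. It also follows that for $s=t+4Np$, $p\ne0$, both factors in the last denominator have absolute value at least $3N|p|$. Hence the sum in question is at most
$$
\sum_{p\ne0}\frac1{9Np^2}=\frac{\pi^2}{27N}<\frac1{2N}\,,
$$
and the lemma is proved.
\end{proof}

\begin{thm}
\label{thmH}
With the same $Q,w,f,\la$ as in Theorem \ref{thmT}, inequality \eqref{main} holds for $U=H$. In particular,
$$
\|H\|_{L^1(w)\to L^{1,\infty}(w)}\ge\frac1{2000}\,[w]_{A_1}\log[w]_{A_1}\,.
$$
\end{thm}

\begin{proof}
The Hilbert transform commutes with increasing affine maps, so $Hg_I=(Hg)\circ\tau_I$. Let $x\in K_n$ and $0\le j<n$. Each interval $I\in\K_j$ other than $I_j$ is a translate of $I_j$ by a nonzero integer multiple of $|I_j|$. Thus $\tau_I(x)=t_j+4Np$ with an integer $p\ne0$, and different intervals give different $p$. By Lemma \ref{blockH},
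$$
Hf(x)=\sum_{j=0}^{n-1}\sum_{I\in\K_j}Hg(\tau_I(x))\ge\sum_{j=0}^{n-1}\Big(X(t_j)-\frac1{2N}\Big)\ge Y(x)-\frac16\,.
$$
So $Hf>\la$ on $E$, and Lemma \ref{cheb} gives \eqref{main}.
\end{proof}

\subsection{A by-product: characteristic functions}

Holmes Fay, Rey and \v{S}kreb \cite{HRS} mention as open the question whether the logarithm is still needed when the test function is a characteristic function. Our example shows that it is, both for $U=T$ and for $U=H$. Write $f=\one_A-\one_B$ with disjoint $A,B$, both of positive measure. Then $\int|f|w\,dx=w(A)+w(B)$ and
$$
\{Uf>\la\}\subset\{|U\one_A|>\la/2\}\cup\{|U\one_B|>\la/2\}\,.
$$
By \eqref{main}, at least one of the sets $F=A$, $F=B$ satisfies
$$
\frac\la2\,w\Big\{|U\one_F|>\frac\la2\Big\}\ge\frac{Q\log Q}{4000}\,w(F)\,.
$$

\end{document}
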